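\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\oFq}{\overline{\mathbb{F}}_q}
\newcommand{\ok}{\overline{k}}
\newcommand{\C}{C_\infty}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\scn}{\mathrm{sc}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
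\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark_num}[theorem]{Remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Lifting motivic Galois representations]{Lifting motivic Galois
  representations in positive~characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We answer, for uniformizable $t$-motives, Serre's question on
  lifting homomorphisms from a motivic Galois group through central
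  extensions.  Lifts through a central torus always exist, and the
  only obstruction to lifting through a central isogeny is the Hodge
  cocharacter.  We also prove a function field form of Patrikis's
  generalized Kuga-Satake conjecture: after enlarging the
  coefficients, one can lift over the original field of definition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of Results} \label{S:int}

\subsection{Motivic Galois Groups}

Fix a finite field $\Fq$ of characteristic $p$ and two independent
variables $t$ and $\theta$.  Put $Q := \Fq(t)$ and $k := \Fq(\theta)$.
We write $\C$ for a completed algebraic closure of
$\Fq(\!(1/\theta)\!)$ and $\ok$ for the algebraic closure of $k$
in~$\C$.

G.~Anderson \cite{And86} introduced $t$-motives as function field
counterparts of motives, with $k$ as base field and $Q$ as field of
coefficients.  The uniformizable $t$-motives over $\ok$, taken up to
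isogeny, generate a tensor category $\cT$, whose definition we recall
in Section~\ref{SS:def}.

\begin{theorem}[Papanikolas {\cite{Pap08}, \S\S3.4, 4.3, 4.5}]
  \label{T:Pap}
  The category $\cT$, with its Betti realization, is a neutral
  Tannakian category over $Q$.  Every algebraic quotient of its
  Tannakian group $\cG$ is smooth and connected.
\end{theorem}

The group $\cG$ is the \emph{motivic Galois group}.  By the main
theorem of \cite{Pap08}, it governs the algebraic relations among
periods of $t$-motives.  Much work has gone into computing individual
quotients of $\cG$.  Our subject is a property of the whole group,
which amounts to an existence theorem for $t$-motives.

\subsection{The Lifting Problem}

Suppose that $G \to H$ is a surjection of algebraic groups with
central kernel.  Does a homomorphism from a motivic Galois group to
$H$ lift to $G$?  For $\GL_n \to \PGL_n$, one is asking whether every
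algebra in the category of motives whose realization is a matrix
algebra has the form $M \otimes M^{\vee}$.

For pure motives over an algebraically closed field of characteristic
zero, this problem goes back to J.-P.~Serre \cite{Ser94}, \S8, who
asked in particular whether the derived group of the motivic Galois
group is simply connected.  The basic example is the abelian variety
which Kuga and Satake attached to a K3 surface, and which Deligne
\cite{Del72} described by lifting through $\GSpin \to \SO$.
S.~Patrikis formulated the following arithmetic refinement, the
\emph{generalized Kuga-Satake conjecture} (\cite{Pat19}, \S4.3;
\cite{PatI}, Conj.~1.2).  If the kernel is a central torus, then a
motivic Galois representation over a number field should lift over
that same field, once the coefficients are enlarged and provided a
parity condition holds when the field has real places.

As far as we know, both problems are open in characteristic zero.
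Lifting theorems for Galois representations are due to Tate
\cite{Ser77}, Wintenberger \cite{Win95} and Patrikis \cite{Pat19}.  At
the level of motives, lifts have been found in cases related to
abelian varieties (\cite{Noot}, \cite{Pat19}) and to certain rigid
local systems (\cite{PatI}, \cite{PatII}).

We are not aware of an earlier treatment of the problem for
$t$-motives.  The closest results concern tori, that is, complex
multiplication.  Sinha \cite{Sin97} and Brownawell and Papanikolas
\cite{BP02}, \S4, obtained CM $t$-motives for cyclotomic function
fields from functions with a prescribed divisor on a curve.
Brownawell, Chang, Papanikolas and Wei \cite{BCPW} extended this
construction to general CM fields and computed the resulting Galois
groups.

\subsection{Main Theorems}

An \emph{algebraic group} is an affine group scheme of finite type
over a field, a \emph{surjection} is faithfully flat, and reductive
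groups are connected.

\begin{theorem} \label{T:MT}
  Let $G \to H$ be a surjection of algebraic groups over $Q$ whose
  kernel is a central torus.  Then every homomorphism $\cG \to H$
  lifts to a homomorphism $\cG \to G$.
\end{theorem}

For other central kernels there is an obstruction.  Let $Q_s$ be a
separable closure of $Q$.  A homomorphism from $\cG$ to a reductive
group $H$ determines a conjugacy class of cocharacters of $H_{Q_s}$,
whose members we call its \emph{Hodge cocharacters}
(Section~\ref{SS:Hodge}).

\begin{theorem} \label{T:isog}
  Let $G \to H$ be a surjection of reductive groups over $Q$ with
  central kernel, and let $\rho : \cG \to H$ have Hodge cocharacter
  $\mu$.  For each cocharacter $\tmu$ of $G_{Q_s}$ lifting $\mu$,
  there is exactly one lift $\trho : \cG \to G$ with Hodge cocharacter
  $\tmu$.  Every lift of $\rho$ arises in this way.
\end{theorem}

The kernel need not be smooth, so that $\SL_p \to \PGL_p$ is allowed.

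Next let $L \subset \ok$ be a finite extension of $k$, and let $\cG_L$
be the Tannakian group of the uniformizable $t$-motives defined
over~$L$.  Patrikis's conjecture holds in the following form, with no
condition at the infinite places.

\begin{theorem} \label{T:arith}
  Let $E/Q$ be a finite separable extension, and let $G \to H$ be a
  surjection of algebraic groups over $E$ whose kernel is a central
  torus.  For every homomorphism $\rho : (\cG_L)_E \to H$ there is a
  finite extension $E'/E$ such that $\rho_{E'}$ lifts to a
  homomorphism $(\cG_L)_{E'} \to G_{E'}$.
\end{theorem}

These theorems concern all uniformizable $t$-motives, whereas the
classical questions are about pure ones.  Let $\cG^{\pure}$ be the
quotient of $\cG$ corresponding to direct sums of pure $t$-motives,
and call a homomorphism from $\cG$ \emph{pure} if it factors through
$\cG^{\pure}$.  Serre's question has a positive answer for this group
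too.

\begin{corollary} \label{C:pure}
\begin{enumerate}
\item[(a)] In Theorem~\ref{T:MT}, if the kernel is a split torus, then
  every lift of a pure homomorphism is pure.
\item[(b)] Let $\cG'$ be either $\cG$ or $\cG^{\pure}$.  Every
  surjection from $\cG'$ to a reductive group factors through a
  reductive quotient of $\cG'$ whose derived group is simply
  connected.
\end{enumerate}
\end{corollary}

In particular, the Kuga-Satake construction exists for $t$-motives.

\begin{corollary} \label{C:KS}
  Let $M \in \cT$ be pure of weight $0$ and rank $n \ge 3$.  Suppose
  that $\cG$ preserves a non-degenerate quadratic form on its Betti
  realization and that the Hodge cocharacter has weights
  $1,0,\dots,0,-1$.  Then there is a pure uniformizable abelian
  $t$-module over $\ok$, of rank $2^n$ and dimension $2^{n-1}$, on
  whose Lie algebra $t$ acts as the scalar $\theta$, and whose
  $t$-motive $N$ admits an embedding
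  $M \hookrightarrow N \otimes N^{\vee}$.
\end{corollary}

\subsection{Outline of the Paper}

In Section~\ref{S:mot} we describe homomorphisms $\cG \to G$ by means
of meromorphic $G$-valued functions of $t$.  These satisfy a Frobenius
difference equation over $\ok(t)$, and almost all of their
singularities lie at $\theta, \theta^q, \theta^{q^2}, \dots$.

Section~\ref{S:CM} treats tori.  Here the functions in question live
on a curve and are controlled by their divisors.  A Weierstrass
product and the Lang isogeny allow us to prescribe these divisors, and
we find that a homomorphism from $\cG$ to a torus is the same thing as
a cocharacter.

In Section~\ref{S:lift} we lift an $H$-valued function arbitrarily,
using Hilbert's Theorem~90.  The lift may have unwanted singularities
and need not satisfy an equation over $\ok(t)$.  Both defects lie in
the central torus, and the results of Section~\ref{S:CM} remove them.
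This proves Theorems \ref{T:MT} and~\ref{T:isog}, and the corollaries
follow.

In Section~\ref{S:desc} we choose a lift which is isomorphic to its
Galois conjugates and descend it to $L$.  Section~\ref{S:ex} contains
examples, two of which show that hypotheses above cannot be dropped.

\section{$t$-Motives and Their Trivializations} \label{S:mot}

\subsection{General Definitions} \label{SS:def}

References for this section are \cite{And86}, \cite{Pap08} and
\cite{HJ20}.  Put $F := \ok(t)$.  Let $\LL$ be the fraction field of
the ring of power series in $t$ over $\C$ which converge on the closed
unit disk, and let $\MM \subset \LL$ be the field of meromorphic
functions on $\C$.  The \emph{twist} $f^{(i)}$ is obtained by raising
the coefficients of $f$ to the power $q^i$.  The fixed field of
twisting on $\LL$ is $Q$, and
\[
  \ord_{x^q} f^{(1)} = \ord_x f, \qquad f \in \MM,\ x \in \C.
\]
We write $\cO_x := \C[\![t-x]\!]$, which is a $Q$-algebra when
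$x \notin \oFq$, and
\[
  \theta_i := \theta^{q^i}, \qquad \Theta := \{ \theta_i : i \ge 0 \}.
\]

Let $k \subset L \subset \ok$.  A \emph{Frobenius module} over $L(t)$
is a finite dimensional vector space $M$ with a map $\tau$ which in
coordinates has the form $\tau m = \Phi m^{(1)}$, where
$\Phi \in \GL_n(L(t))$.  For an $L[t]$-lattice $\bM \subset M$, let
$\tau\bM$ be the lattice spanned by the image of $\bM$.  We call $\bM$
a \emph{model} if $\bM$ and $\tau\bM$ agree after $t - \theta$ is
inverted.  The module $M$ is \emph{uniformizable} if its \emph{Betti
realization}
\[
  \omega(M) := (\LL \otimes_{L(t)} M)^{\tau}
\]
spans $\LL \otimes M$.  Let $\cT_L$ be the category of uniformizable
Frobenius modules over $L(t)$ which have a model.  It is closed under
subquotients, tensor products and duals, and $\omega$ is a fiber
functor over $Q$.  Its Tannakian group is $\cG_L$, and we put
$\cT := \cT_{\ok}$ and $\cG := \cG_{\ok}$.

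The Carlitz motive is given by $\Phi = t - \theta$.  If $M \in \cT$
has model $\bM$, then after tensoring with a suitable integral power
of the Carlitz motive, $\tau\bM$ with the operator $\tau^{-1}$ is a
dual $t$-motive in the sense of \cite{ABP04}.  In this way $\cT$ is
identified with the category of \cite{Pap08}.

\subsection{A Ring of Trivializations}

Let $\BB \subset \MM$ be the ring of meromorphic functions having only
finitely many poles outside $\Theta$.  It contains $\C(t)$ and is
stable under twisting.

\begin{definition}
  Let $G$ be an algebraic group over $Q$.  For $\Psi \in G(\MM)$ put
\[
  \partial \Psi := \Psi \cdot (\Psi^{(1)})^{-1}.
\]
  A \emph{motivic point} of $G$ is an element $\Psi \in G(\BB)$ with
  $\partial\Psi \in G(F)$.
\end{definition}

\begin{lemma} \label{L:alg}
  Let $\Psi$ be a motivic point of $\GL_n$.
\begin{enumerate}
\item[(a)] If $x \in \C \smallsetminus \ok$, then
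  $\Psi \in \GL_n(\cO_x)$.
\item[(b)] If $x \in \oFq$, then the Laurent coefficients of $\Psi$ at
  $x$ lie in $\ok$.
\end{enumerate}
\end{lemma}

\begin{proof}
  (a) The points $x^{q^i}$, $i \in \ZZ$, are distinct and lie outside
  $\Theta$, and $\partial\Psi$ is regular and invertible at each of
  them.  So $\Psi$ is regular and invertible either at all of them or
  at none.  The second case is excluded because $\Psi \in \GL_n(\BB)$.

  (b) Let $x \in \mathbb{F}_{q^e}$.  We have $\Psi = C\Psi^{(e)}$ with
  $C \in \GL_n(F)$.  Let a field automorphism $\gamma$ of $\C$ over
  $\ok$ act on $\C(\!(t-x)\!)$ through the coefficients.  Then
  $\gamma\Psi$ satisfies the same equation as $\Psi$, so
  $\Psi^{-1}\gamma\Psi$ has coefficients in $\mathbb{F}_{q^e}$.  Thus
  all conjugates of the coefficients of $\Psi$ lie in the countable
  field which these coefficients generate over $\ok$.  An element
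  transcendental over $\ok$ has uncountably many conjugates, and the
  claim follows.
\end{proof}

\begin{proposition} \label{P:crit}
  A Frobenius module $M$ over $F$ with matrix $\Phi$ belongs to $\cT$
  if and only if $\Phi = \partial\Psi$ for some $\Psi \in \GL_n(\BB)$.
\end{proposition}

\begin{proof}
  A uniformizable dual $t$-motive has a trivializing matrix with
  entire entries (\cite{Pap08}, \S\S1.1.3, 3.4; \cite{ABP04},
  Prop.~3.1.3).  Up to a factor in $F^{\times}$, its determinant is a
  power of $\prod_{i \ge 1}(1 - t/\theta_i)$.  This product is a unit
  of $\BB$, and it also serves to trivialize the Carlitz motive.
  Hence the condition is necessary.

  Conversely, the columns of $\Psi$ are fixed by $\tau$, so $M$ is
  uniformizable.  We construct a model by giving its completions
  $\Lambda_x$, $x \in \ok$.  Note that $\tau$ carries lattices at $x$
  bijectively to lattices at $x^q$.  Choose $N$ with
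  $\Phi \in \GL_n(\cO_{\theta_i})$ for all $i > N$, and set
\begin{equation} \label{E:Lambda}
  \Lambda_x := \Psi\cO_x^n \quad (x \notin \Theta), \qquad
  \Lambda_{\theta_i} := \tau^{i-N} \cO_{\theta_N}^n \quad (i \ge 0).
\end{equation}
  Then $\Lambda_x = \cO_x^n$ for almost all $x$, and
  $\tau\Lambda_x = \Lambda_{x^q}$ unless $x^q = \theta$.  Each
  $\Lambda_x$ is defined over $\ok$.  For $x \in \oFq$ this is
  Lemma~\ref{L:alg}(b).  For any other $x$, the lattice $\Lambda_x$ is
  obtained from some $\cO_y^n$ by a power of $\tau$.  The $\Lambda_x$
  are therefore the completions of a $\ok[t]$-lattice, which is a
  model.
\end{proof}

\begin{remark_num} \label{R:canon}
  For $x \notin \oFq$, \emph{every} model of $M$ has the completion
  $\Lambda_x$ of \eqref{E:Lambda}.  Indeed two models agree at almost
  all points, and agreement passes between $x$ and $x^q$ unless
  $x^q = \theta$.  For the same reason the lattices
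  $\Lambda_x = \Lambda_x(M)$ are preserved by morphisms and are
  compatible with subobjects, tensor products and duals.
\end{remark_num}

\subsection{Homomorphisms and Motivic Points}

Let $\Psi$ be a motivic point of $G$.  For a representation $V$ of
$G$, give $M_\Psi(V) := F \otimes_Q V$ the operator
$\tau m = \partial\Psi \cdot m^{(1)}$.  By Proposition~\ref{P:crit}
this defines a tensor functor to $\cT$, and $v \mapsto \Psi v$
identifies $V$ with $\omega(M_\Psi(V))$.  Tannakian duality
\cite{DM82} gives a homomorphism
\[
  \rho_\Psi : \cG \to G.
\]
We have $\rho_\Psi = \rho_{\Psi'}$ precisely when the two functors are
isomorphic compatibly with these identifications, that is, when
$\Psi' \in G(F)\Psi$.

\begin{lemma} \label{L:dict}
  If $G$ is reductive, every homomorphism $\rho : \cG \to G$ has the
  form $\rho_\Psi$.
\end{lemma}

\begin{proof}
  Let $M(V) \in \cT$ correspond to the representation $V \circ \rho$.
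  Taking underlying vector spaces gives a fiber functor over $F$ on
  the representations of $G$.  Since $F$ is a $C_1$-field,
  $H^1(F,G) = 1$ by the theorem of Steinberg and Borel-Springer
  \cite{BS68}, \S8.6.  So we may identify $M(V)$ with $F \otimes V$,
  compatibly with morphisms and tensor products, and then $\tau$ is
  given by an element $\Phi \in G(F)$.  By Proposition~\ref{P:crit},
  the identifications $V = \omega(M(V))$ induce isomorphisms
  $\BB \otimes_Q V \to \BB \otimes_F M(V)$.  These define
  $\Psi \in G(\BB)$ with $\partial\Psi = \Phi$ and $\rho_\Psi = \rho$.
\end{proof}

\subsection{Hodge Cocharacters} \label{SS:Hodge}

Fix an $\Fq$-embedding $\iota : Q_s \to \ok$ with $\iota(t) = \theta$.
By Hensel's lemma there is a unique map of $Q$-algebras
$Q_s \to \cO_{\theta_i}$ reducing to $a \mapsto \iota(a)^{q^i}$.
Twisting is then a $Q_s$-linear isomorphism
$\cO_{\theta_i} \to \cO_{\theta_{i+1}}$.

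Let $\Psi$ be a motivic point of a reductive group $G$.  By the Cartan
decomposition there is a cocharacter $\mu$ of $G_{Q_s}$, unique up to
conjugacy, with
\begin{equation} \label{E:Cartan}
  \Psi \in G(\cO_{\theta_i})\, \mu(t - \theta_i)\, G(\cO_{\theta_i}).
\end{equation}
Any element of $G(F)$ lies in $G(\cO_{\theta_i})$ for large $i$.  Since
$\Psi = \partial\Psi \cdot \Psi^{(1)}$, the class of $\mu$ is
independent of $i$ for large $i$, and it depends only on $\rho_\Psi$.
We call $\mu$ a \emph{Hodge cocharacter} of $\rho_\Psi$.  It is
functorial in $G$, and it is additive under multiplication of
$\rho_\Psi$ by a homomorphism to a central torus.

For $G = \GL_n$ and a model $\bM$, the completions of $\tau\bM$ and
$\bM$ at $\theta$ are carried by $\tau^i$ to $\Psi\cO_{\theta_i}^n$ and
$\cO_{\theta_i}^n$ when $i$ is large.  Thus the weights of $\mu$ are
the exponents of the elementary divisors of $\tau\bM$ relative to
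$\bM$, which are the Hodge-Pink weights of \cite{HJ20}.

\section{$t$-Motives with Complex Multiplication} \label{S:CM}

\subsection{Functions with Prescribed Divisors} \label{SS:div}

Let $K/Q$ be a finite separable extension, and put
$R_K := \Res_{K/Q} \Gm$.  Let $X/\Fq$ be the smooth projective curve
with function field $K$, let $Y := X \otimes_{\Fq} \C$, and let
$Y^{\circ} \subset Y$ be the complement of the poles of $t$.  The
curve $Y$ may be disconnected.  Twisting acts on its points, divisors
and functions, and permutes its components transitively.

The groups $R_K(\MM)$, $R_K(\C(t))$ and $R_K(F)$ consist respectively
of the meromorphic functions on $Y^{\circ}$, the rational functions on
$Y$, and the rational functions defined over $\ok$, in each case
non-zero on every component.  An element of $R_K(\MM)$ lies in
$R_K(\BB)$ exactly when almost all of its zeros and poles lie
above~$\Theta$.  A formal sum of points of $Y^{\circ}$ is a
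\emph{locally finite divisor} if only finitely many of them lie above
each bounded subset of~$\C$.

\begin{lemma} \label{L:Weier}
\begin{enumerate}
\item[(a)] An element of $R_K(\MM)$ with finite divisor is rational.
\item[(b)] For each locally finite divisor $D$ there is an
  $f \in R_K(\MM)$ such that $\dv(f) - D$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
  Choose disjoint closed disks around the points
  $P \in Y \smallsetminus Y^{\circ}$, with coordinates $w$ vanishing
  at~$P$.

  (a) After shrinking the disks, the function has no zeros or poles on
  the punctured disks.  On each of them, one and the same term of its
  Laurent series then dominates at every radius, so $P$ is not an
  essential singularity.  The function is meromorphic on $Y$, and
  hence rational by rigid analytic GAGA \cite{FvdP04}.

  (b) Almost all points of $D = \sum n_y y$ lie in the chosen disks,
  and they accumulate only at the centers.  The product
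  $\prod (1 - w(y)/w)^{n_y}$, taken over the points in the disk around
  $P$, converges to a meromorphic function on the punctured disk with
  divisor $D$ there.  These products trivialize the line bundle
  $\cO(D)$ on the punctured disks and so extend it to $Y$.  By GAGA
  the extension is algebraic.  A rational section of it, non-zero on
  each component, gives the required~$f$.
\end{proof}

\begin{lemma} \label{L:Lang}
  Let $\delta \in R_K(\BB)$, and suppose that on $Y^{\circ}$
\[
  \dv(\delta) = U + D - D^{(1)},
\]
  where $U$ is supported on $X(\ok)$ and $D$ is finite.  Then
  $\delta = \varphi \cdot \partial b$ with $\varphi \in R_K(F)$ and
  $b \in R_K(\BB)$.  If $U$ is finite, we can take $b$ rational.
\end{lemma}

\begin{proof}
  Suppose first that $U$ is finite.  Then $\delta$ is rational by
  Lemma~\ref{L:Weier}(a).  The poles of $t$ lie in $X(\ok)$, so after
  enlarging $U$ the displayed equality holds on $Y$.  Let $J$ be the
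  abelian variety $\Pic^0_{X/\Fq}$.  Choose $D_0$ supported on
  $X(\ok)$ with the same degree as $D$ on each component, and let
  $j \in J(\C)$ be the class of $D - D_0$.  Then
\[
  j - j^{(1)} = [\, -U - D_0 + D_0^{(1)} \,] \in J(\ok).
\]
  The Lang isogeny $j \mapsto j - j^{(1)}$ is a finite morphism, so
  $j \in J(\ok)$.  Hence there is a rational function $b$ with
  $D - \dv(b)$ supported on $X(\ok)$.  The divisor of
  $\delta/\partial b$ is then supported on $X(\ok)$ as well.  Thus
  $\delta/\partial b = c\varphi$, where $\varphi \in R_K(F)$ and $c$
  is constant on each component.  By Lang's theorem for the torus of
  such constants, $c = \partial c'$ for a locally constant $c'$, which
  we absorb into~$b$.

  In general, let $U_1$ be the part of $U$ above $\Theta$, so that
  $U - U_1$ is finite.  The divisor $W := \sum_{i \ge 0} U_1^{(i)}$ is
  locally finite, lies above $\Theta$, and satisfies
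  $W - W^{(1)} = U_1$.  Lemma~\ref{L:Weier}(b) gives
  $b_1 \in R_K(\BB)$ with $\dv(b_1) = W + D_1$ and $D_1$ finite.  Now
\[
  \dv(\delta/\partial b_1) = (U - U_1) + (D - D_1) - (D - D_1)^{(1)},
\]
  and the first case applies.
\end{proof}

\subsection{Homomorphisms to Tori}

For a torus $T$ over $Q$, let $X_*(T)$ be the group of cocharacters of
$T_{Q_s}$.  The group $X_*(R_K)$ has a basis $[\lambda]$ indexed by
the $Q$-embeddings $\lambda : K \to Q_s$.  The corresponding points
$\xi_\lambda := \iota \circ \lambda \in X(\ok)$ are the points above
$\theta$.  By \eqref{E:Cartan}, a motivic point $\psi$ of $R_K$ has
Hodge cocharacter
\begin{equation} \label{E:type}
  \mu = \sum_\lambda \ord_{\xi_\lambda^{(i)}}(\psi)\, [\lambda],
  \qquad i \gg 0.
\end{equation}

\begin{theorem} \label{T:tori}
  For every torus $T$ over $Q$, the Hodge cocharacter gives an
  isomorphism $\Hom(\cG,T) \to X_*(T)$.
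\end{theorem}

\begin{proof}
  Every torus embeds in a power of some $R_K$, so for injectivity we
  may take $T = R_K$.  If \eqref{E:type} vanishes, then $\psi$ has
  finite divisor and is rational.  The entries of the matrix of
  multiplication by $\psi$ are then elements of $\C(t)$ with Laurent
  coefficients at $0$ in $\ok$, by Lemma~\ref{L:alg}(b).  So
  $\psi \in R_K(F)$, and $\rho_\psi$ is trivial.

  A cocharacter $\mu$ of $T$ is defined over some finite extension
  $K \subset Q_s$.  Restricting scalars and taking the norm gives a
  map $R_K \to T$ sending $[\lambda]$ to $\mu$, where $\lambda$ is the
  inclusion.  So for surjectivity it is enough to realize $[\lambda]$.
  Put $\xi := \xi_\lambda$.  By Lemma~\ref{L:Weier}(b) there is a
  $\psi_1 \in R_K(\BB)$ with divisor $\sum_{i \ge 0} \xi^{(i)} + D$,
  where $D$ is finite.  Then
  $\dv(\partial\psi_1) = \xi + D - D^{(1)}$.  By Lemma~\ref{L:Lang}
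  there is a rational $b$ for which $\psi := \psi_1/b$ is motivic, and
  its Hodge cocharacter is $[\lambda]$.
\end{proof}

\begin{remark}
  The function $\partial\psi$ just constructed has divisor of the form
  $W^{(1)} - W + \xi - I$, with $I$ supported at infinity.  It is thus
  a shtuka function in the sense of Drinfeld.  The use of such
  functions to build CM $t$-motives, and the reading of the CM type
  from their divisors, are taken from \cite{Sin97}, \cite{BP02},
  \S\S4.2--4.3, and \cite{BCPW}.  Here we impose no condition on the
  infinite places of~$K$.
\end{remark}

\subsection{Slopes and Purity} \label{SS:slopes}

Put $F_\infty := \ok(\!(1/t)\!)$.  By the Dieudonn\'e-Manin theorem
(\cite{Lau96}, App.~B), Frobenius modules over $F_\infty$ have a
canonical grading by rational slopes, compatible with tensor products.
We normalize so that a module of rank $n$ with matrix $\Phi$ and a
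single slope has slope $-\ord_\infty(\det \Phi)/n$.  An object
$M \in \cT$ is \emph{pure of weight $s$} if $F_\infty \otimes M$ has
the single slope~$s$.

Let $\DD$ be the split pro-torus with character group $\mathbb{Q}$.
The grading by weights defines a central homomorphism
$\DD \to \cG^{\pure}$ over $Q$.  For a motivic point $\Psi$ of $G$, the
slope gradings on the modules $F_\infty \otimes M_\Psi(V)$ define a
homomorphism $\nu : \DD \to G$ over $F_\infty$, functorial in $G$.

If $\nu$ is central and defined over $Q$, then decomposing each $V$
under $\nu$ shows that $\rho_\Psi$ is pure.  Conversely, suppose that
$\rho_\Psi$ is pure, and that it is surjective or that $G$ is a torus.
Then the weight spaces in $V$ are stable under $G$, so $\nu$ is the
image of the weight homomorphism.  In particular, $\nu$ is central and
defined over~$Q$.

\begin{proposition} \label{P:puretori}
  Let $T$ be a torus split by a finite Galois extension
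  $K \subset Q_s$ with group $\Gamma$.  Let
  $\Gamma_\infty \subset \Gamma$ be the decomposition group of the
  infinite place of $K$ induced by $\iota$, and put
  $N_\infty := \sum_{g \in \Gamma_\infty} g$.  The homomorphism
  $\cG \to T$ with Hodge cocharacter $\mu$ is pure if and only if
  $N_\infty \mu$ is fixed by $\Gamma$.
\end{proposition}

\begin{proof}
  Let $v_0$ be the place induced by $\iota$, and embed $Q_s$ in a
  separable closure of $F_\infty$ so as to induce $v_0$ on $K$.  It
  suffices to prove that $\nu = N_\infty\mu / |\Gamma_\infty|$.  By
  functoriality we may take $T = R_K$ and the point $\psi$ constructed
  in the proof of Theorem~\ref{T:tori}.  Put
  $\varphi := \partial\psi$.

  The module $F_\infty \otimes_Q K$ is a product, over the infinite
  places $v$ of $K$, of modules of rank $|\Gamma_\infty|$.  The factor
  at $v$ is a product of fields, indexed by the points $P$ of $Y$
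  above $v$ and permuted transitively by $\tau$.  Its slope components
  are $\tau$-stable ideals, so it has a single slope, namely
  $-|\Gamma_\infty|^{-1} \sum_{P \mid v} \ord_P \varphi$.

  Let $w \in K$ be a uniformizer at $v$.  It is a coordinate on the
  residue disk of each $P \mid v$.  Let $g_P$ be the product of the
  factors $1 - w(\xi^{(i)})/w$ over those $i \ge 0$ for which
  $\xi^{(i)}$ lies in that disk.  As in Lemma~\ref{L:Weier}(a),
  $\psi/g_P$ is meromorphic at $P$, say of order $a_P$.  The quotient
  $g_{P^{(1)}}/g_P^{(1)}$ equals $1 - w(\xi)/w$ if $\xi$ lies in the
  disk of $P^{(1)}$, and equals $1$ otherwise.  Therefore
  $\ord_{P^{(1)}} \varphi$ is $a_{P^{(1)}} - a_P - 1$ in the first
  case and $a_{P^{(1)}} - a_P$ in the second.  Summing over $P$, we
  find slope $1/|\Gamma_\infty|$ at $v_0$ and slope $0$ at the other
  places.  This says that
  $\nu = |\Gamma_\infty|^{-1} \sum_{g \in \Gamma_\infty} [g]$, as
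  required.
\end{proof}

\section{Lifting Results} \label{S:lift}

\subsection{Lifting Motivic Points}

The following proposition is the main step.

\begin{proposition} \label{P:lift}
  Let $G$ be a reductive group over $Q$ containing $R_K$ in its
  center, and let $H := G/R_K$.  Then every motivic point $\Psi$ of
  $H$ is the image of a motivic point of $G$.
\end{proposition}

\begin{proof}
  By Hilbert's Theorem~90, $G \to H$ is surjective on points with
  values in any field over $Q$.  Choose $\Psi_1 \in G(\MM)$ above
  $\Psi$ and $\Phi_1 \in G(F)$ above $\partial\Psi$.

  Suppose that $x \notin \oFq$ and $\Psi \in H(\cO_x)$.  As $G \to H$
  is smooth and $\cO_x$ is strictly henselian, $\Psi$ lifts to
  $G(\cO_x)$.  Hence
\begin{equation} \label{E:rx}
  \Psi_1 \in r_x\, G(\cO_x) \quad \text{for some} \quad
  r_x \in R_K(\C(\!(t-x)\!)),
\end{equation}
  and $r_x$ is unique modulo $R_K(\cO_x)$.  It therefore has a
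  well-defined divisor $D_x$, supported on the points of $Y$ above
  $x$.  This divisor vanishes if and only if $\Psi_1 \in G(\cO_x)$.

  We first remove the unwanted singularities.  Since $\Psi_1$ is
  meromorphic, the sum of those $D_x$ which are defined is locally
  finite.  Divide $\Psi_1$ by the function which
  Lemma~\ref{L:Weier}(b) attaches to this sum.  After this, only
  finitely many $D_x$ are non-zero.  Now $\Psi \in H(\cO_x)$ for almost
  all $x \notin \Theta \cup \oFq$, and a meromorphic function has only
  finitely many poles in the bounded set $\oFq$.  So we have arranged
  that $\Psi_1 \in G(\BB)$.

  Next we correct the difference equation.  Put
\[
  \delta := \Phi_1^{-1}\, \partial\Psi_1 \in R_K(\BB).
\]
  By Lemma~\ref{L:alg}(a), $D_x$ is defined for every $x \notin \ok$.
  Let $D$ be the finite divisor $\sum_{x \notin \ok} D_x$.  For
  $x \notin \ok$ we have $\Phi_1 \in G(\cO_{x^q})$, and so
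  \eqref{E:rx} shows that
\[
  \delta \in r_{x^q}\, (r_x^{(1)})^{-1} R_K(\cO_{x^q}).
\]
  Consequently $\dv(\delta) - (D - D^{(1)})$ is supported on $X(\ok)$.
  Lemma~\ref{L:Lang} gives $\delta = \varphi \cdot \partial b$ with
  $\varphi \in R_K(F)$ and $b \in R_K(\BB)$.  The element
  $b^{-1}\Psi_1 \in G(\BB)$ lies above $\Psi$, and since $R_K$ is
  central,
\[
  \partial(b^{-1}\Psi_1) = \Phi_1 \varphi \in G(F). \qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{T:MT} and \ref{T:isog}}
\label{SS:proofs}

What remains is group theory.  The device of enlarging a central
kernel to a torus is standard in lifting problems; compare
\cite{Pat19}.

\begin{proof}[Proof of Theorem~\ref{T:MT}]
  Let $S$ be the kernel and $\rho : \cG \to H$ the given homomorphism.
  For the surjection
\begin{equation} \label{E:GLn}
  \Res_{K/Q} \GL_n \to \Res_{K/Q} \PGL_n,
\end{equation}
  the theorem follows from Lemma~\ref{L:dict} and
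  Proposition~\ref{P:lift}.

  Suppose next that $S = R_K$, and let $\chi$ be the tautological
  character of $S_K$.  The $\chi$-eigenspace in the regular
  representation $K[G]$ is non-zero, since it surjects onto the one in
  $K[S]$.  It is stable under $G_K$, since $S$ is central.  A non-zero
  finite dimensional subrepresentation gives a map
  $G \to \Res_{K/Q}\GL_n$ which is the identity on $R_K$.  Thus
  $G \to H$ is a pull-back of \eqref{E:GLn}, and $\rho$ lifts.  If
  $S = R_K^m$, then $G$ is a fiber product over $H$ of $m$ extensions
  by $R_K$, and again $\rho$ lifts.

  In general, embed $S$ in some $R := R_K^m$ and form the push-out
  $G_1 := (G \times R)/S$.  It is a central extension of $H$ by $R$,
  and $G$ is the kernel of the natural map $G_1 \to R/S$.  Lift $\rho$
  to $\rho_1 : \cG \to G_1$.  Because $S$ is a torus,
  $X_*(R) \to X_*(R/S)$ is surjective.  By Theorem~\ref{T:tori}, the
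  composite of $\rho_1$ with $G_1 \to R/S$ therefore lifts to some
  $\eta : \cG \to R$.  Then $\rho_1\eta^{-1}$ is a lift of $\rho$ with
  values in~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:isog}]
  The kernel $Z$ is of multiplicative type.  Embed it in a torus $R$
  and form the reductive group $G_1 := (G \times R)/Z$.  By
  Theorem~\ref{T:MT} there is a lift $\rho_1 : \cG \to G_1$.  Central
  surjections identify Weyl groups, so $\rho_1$ has a Hodge
  cocharacter $\mu_1$ lying above $\mu$.  The same remark, applied to
  $G$, proves the last assertion of the theorem.

  The cocharacters $\mu_1$ and $\tmu$ differ by a cocharacter of $R$.
  By Theorem~\ref{T:tori} we may multiply $\rho_1$ by a homomorphism
  $\cG \to R$ so that $\mu_1 = \tmu$.  The composite of $\rho_1$ with
  $G_1 \to R/Z$ then has trivial Hodge cocharacter and hence is
  trivial.  So $\rho_1$ takes values in~$G$.

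  Two lifts with Hodge cocharacter $\tmu$ differ by a homomorphism
  $\cG \to Z \subset R$.  If $\eta$ is its Hodge cocharacter, then
  $\tmu + \eta$ is conjugate to $\tmu$ in $G_1$.  Thus $\eta$ is a
  central cocharacter with trivial image in the abelianization
  $G_1^{\ab}$.  It follows that $\eta = 0$, and the two lifts agree.
\end{proof}

\begin{remark}
  Theorem~\ref{T:MT} remains true when the kernel $N$ is any reductive
  group.  By Theorem~\ref{T:Pap} we may replace $H$ by the image of
  $\cG$ and so assume that $G$ is smooth and connected.  Let $S$ be a
  maximal torus of $N$.  By the conjugacy of maximal tori, the
  centralizer of $S$ in $G$ surjects onto $H$, and the kernel of this
  surjection is the central torus~$S$.
\end{remark}

\subsection{Proof of Corollary \ref{C:pure}} \label{SS:pure}

\subsubsection{Part (a)}
Replace $H$ by the image of the given pure homomorphism, and $G$ by
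the inverse image of this group.  Both are then smooth and connected.
The image of the weight homomorphism is a split central torus in $H$.
Its inverse image $S'$ in $G$ is a split torus, which is normal and
hence central.  Every representation of $G$ is a direct sum of
representations $V$ on which $S'$ acts through a single character.
Let $M$ be the $t$-motive attached to such a $V$ by a lift.  Since
$S'$ acts trivially on $V \otimes V^{\vee}$, the $t$-motive
$M \otimes M^{\vee}$ is pure of weight~$0$.  Hence $M$ has only one
slope, and the lift is pure.

\subsubsection{Part (b)}
We adapt a construction of Milne and Shih \cite{MS82}, \S3.  Let
$\rho : \cG' \to H$ be a surjection with $H$ reductive.  Let
$T \subset H$ be a maximal torus and $\mu \in X_*(T)$ a Hodge
cocharacter.  Let $H^{\scn}$ be the simply connected cover of the
derived group, $T^{\scn}$ its maximal torus above $T$, and
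\[
  \pi_1(H) := X_*(T)/X_*(T^{\scn}).
\]
Modulo torsion this group is $X_*(H^{\ab})$.  Write $\kappa$ for the
class of $\mu$ in $\pi_1(H)$, and choose $K$, $\Gamma$, $N_\infty$ for
$T$ as in Proposition~\ref{P:puretori}.

We define a left ideal $I \subset \ZZ[\Gamma]$ which kills $\kappa$.
If $\cG' = \cG$, take $I := 0$.  If $\cG' = \cG^{\pure}$, then
Proposition~\ref{P:puretori} for $H^{\ab}$ shows that
$(g-1)N_\infty\kappa$ is torsion for all $g \in \Gamma$.  Enlarging
$K$ multiplies $N_\infty\kappa$ by the relative local degree at
infinity, and a constant field extension makes this degree as
divisible as we like.  So we may assume that $(g-1)N_\infty\kappa = 0$
for all $g$.  Let $I$ be the span of the elements $(g-1)N_\infty$.  It
consists of the elements whose coefficients are constant on the cosets
$g\Gamma_\infty$ and have sum zero.  In both cases $\ZZ[\Gamma]/I$ is
torsion-free.

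Choose a surjection of $\Gamma$-modules
\[
  P := \ZZ[\Gamma]/I \oplus \ZZ[\Gamma]^r \longrightarrow \pi_1(H)
\]
sending $e := (1,0)$ to $\kappa$.  Let $\widetilde{T}$ be the torus
with cocharacter group $X_*(T) \times_{\pi_1(H)} P$.  It contains
$T^{\scn}$, with quotient of cocharacter group $P$, and it acts on
$H^{\scn}$ through $T$.  The reductive group
\[
  G := (H^{\scn} \rtimes \widetilde{T})/T^{\scn},
\]
with $T^{\scn}$ embedded antidiagonally, has derived group $H^{\scn}$
and satisfies $X_*(G^{\ab}) = P$.  It is a central extension of $H$ by
the torus whose cocharacter group is the kernel of $P \to \pi_1(H)$.

By Theorem~\ref{T:isog} there is a lift $\trho : \cG \to G$ with Hodge
cocharacter $(\mu,e)$.  Its image is smooth and connected.  It
surjects onto $H$ and so contains all commutators of $G$.  It is
therefore reductive with derived group~$H^{\scn}$.

It remains to see that $\trho$ is pure when $\cG' = \cG^{\pure}$.  Its
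slope homomorphism $\nu$ is central, because the image of $\nu$ in $H$
is central.  By construction $N_\infty e$ is fixed by $\Gamma$, so by
Proposition~\ref{P:puretori} the image of $\nu$ in $G^{\ab}$ is
defined over $Q$.  The maximal central torus of $G$ is isogenous to
$G^{\ab}$.  Hence $\nu$ is defined over $Q$, and $\trho$ is pure.
\qed

\subsection{Proof of Corollary \ref{C:KS}} \label{SS:KS}

We follow Deligne's form \cite{Del72} of the classical construction.
Put $V := \omega(M)$.  By Theorem~\ref{T:Pap}, $\cG$ acts through
$\SO(V)$.  Over $Q_s$ choose vectors $e$, $f$ of weights $1$, $-1$
under the Hodge cocharacter, scaled so that $ef + fe = 1$ in the
Clifford algebra $C(V)$.  Then
\[
  \tmu(z) := z\, ef + fe
\]
is a cocharacter of $\GSpin(V)$ lifting the Hodge cocharacter.  Under
left multiplication it acts on $C(V)$ with weights $0$ and $1$, each
of multiplicity $2^{n-1}$.  Let $N$ be the $t$-motive attached to
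$C(V)$ by the corresponding lift $\cG \to \GSpin(V)$.  Left
multiplication is an equivariant embedding $V \to \End(C(V))$, and it
gives $M \hookrightarrow N \otimes N^{\vee}$.

The representation $\End(C(V))$ factors through $\SO(V)$, so
$N \otimes N^{\vee}$ is pure of weight $0$ and $N$ is pure.  By
Section~\ref{SS:Hodge}, a model $\bN$ satisfies
\[
  (t-\theta)\bN \subset \tau\bN \subset \bN, \qquad
  \dim_{\ok} \bN/\tau\bN = 2^{n-1}.
\]
Thus $N$ has weight $1/2$.  As this weight is positive, $\bN$ is
finitely generated over $\ok[\tau]$ (\cite{And86}, \S1.9).  By
\cite{And86}, Thms.~1 and~4, it is the $t$-motive of a uniformizable
abelian $t$-module, whose Lie algebra is dual to $\bN/\tau\bN$. \qed

\section{Fields of Definition} \label{S:desc}

Throughout this section $L/k$ is finite, $L_s$ is the separable
closure of $L$ in $\ok$, and $\Gamma_L := \Gal(L_s/L) = \Aut(\ok/L)$.
Two difficulties arise which have no counterpart over number fields.
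The field $L_s$ is not perfect, and we cannot assume that a Galois
conjugate of a uniformizable $t$-motive is uniformizable.

\subsection{Inseparable Descent}

Extension of scalars is an equivalence between Frobenius modules over
$L_s(t)$ and over $F$.  Indeed, applying $\tau^m$ to a basis replaces
$\Phi$ by $\Phi^{(m)}$, which has entries in $L_s(t)$ for large $m$.
Moreover, the matrix $C$ of a morphism between two modules over
$L_s(t)$ satisfies $C = \Phi' C^{(1)} \Phi^{-1}$, and iterating this
shows that $C$ is defined over $L_s(t)$.  We may thus regard
$\cT_{L_s}$ as the full subcategory of $\cT$ whose objects have a
model defined over~$L_s$.

For $M \in \cT$ with an action of a finite separable extension $K/Q$,
let $\underline{\End}_K(M) \subset M \otimes M^{\vee}$ be the
$t$-motive of $(F \otimes_Q K)$-linear endomorphisms of $M$.

\begin{lemma} \label{L:insep}
  If $\underline{\End}_K(M)$ belongs to $\cT_{L_s}$, then so does $M$.
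\end{lemma}

\begin{proof}
  Let $\bM$ be a model of $M$.  For large $m$ the lattice $\tau^m\bM$
  is defined over $L_s$, and it agrees with $\bM$ away from
  $\theta_0, \dots, \theta_{m-1}$.  So it is enough to show that
  $\Lambda_x(M)$ is defined over $L_s$ for each $x \in \Theta$.

  Put $z := t - x$.  The ring $L_s[\![z]\!] \otimes_Q K$ is a product
  of copies of $L_s[\![z]\!]$.  By Remark~\ref{R:canon},
  $\Lambda_x(M)$ splits accordingly into lattices $\Lambda_j$, and
\[
  \Lambda_x(\underline{\End}_K(M)) = \prod_j \End(\Lambda_j).
\]
  By hypothesis each $\End(\Lambda_j)$ comes from an order over
  $L_s[\![z]\!]$.  That order stabilizes some lattice $\Lambda_j'$
  defined over $L_s$.  The only lattices stable under
  $\End(\Lambda_j)$ are the $z^a\Lambda_j$, so
  $\Lambda_j = z^{-a}\Lambda_j'$ for some $a$.
\end{proof}

\subsection{Galois Conjugates}

Let $N$ be any Frobenius module over $F$ with an action of $K$ which
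makes it free of rank one over $F \otimes_Q K$.  In a basis, $\tau$ is
given by some $\varphi \in R_K(F)$.  Let $d(N)$ be the image of the
divisor of $\varphi$ in the free abelian group on the orbits of
twisting on $X(\ok)$.  It does not depend on the basis, and it is
additive under tensor products over $F \otimes K$.

\begin{lemma} \label{L:rk1}
  If $d(N) = 0$, then $N$ has a basis fixed by $\tau$.
\end{lemma}

\begin{proof}
  We can write $\dv(\varphi) = D - D^{(1)}$.  Let $D_\infty$ be the
  divisor of poles of $t$.  The map $f \mapsto \varphi f^{(1)}$ is a
  $q$-semilinear bijection of the finite dimensional $\ok$-space of
  sections of $\cO(mD_\infty - D)$.  For large $m$ this space is
  non-zero, and by Lang's theorem it contains a non-zero fixed vector.
  Twisting permutes the components of the curve transitively, so this
  vector is non-zero on each of them.
\end{proof}

\begin{proposition} \label{P:inv}
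  Let $\cA$ be a $K$-algebra in $\cT_L$ with
  $\omega(\cA) = \Mat_n(K)$.  Then there is an $M \in \cT$, of rank $n$
  over $F \otimes K$, such that
  $\cA_F \simeq \underline{\End}_K(M)$ and such that $\gamma M$ is
  isomorphic to $M$, as a Frobenius module with an action of $\cA_F$,
  for every $\gamma \in \Gamma_L$.
\end{proposition}

\begin{proof}
  Theorem~\ref{T:MT} for \eqref{E:GLn} gives an $M$ with
  $\cA_F \simeq \underline{\End}_K(M)$.  Because $\cA$ is defined over
  $L$, the conjugate $\gamma M$ is also an $\cA_F$-module.  The
  Frobenius module $N_\gamma$ of $\cA_F$-linear maps $M \to \gamma M$
  has rank one over $F \otimes K$, and
  $\gamma M \simeq M \otimes N_\gamma$.  Taking determinants over
  $F \otimes K$ gives
\begin{equation} \label{E:det}
  n\, d(N_\gamma) = \gamma\, d(\det M) - d(\det M).
\end{equation}

  The $t$-motive $\det M$ is given by a motivic point $\psi$ of $R_K$,
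  say with Hodge cocharacter $\sum m_\lambda [\lambda]$.  Along an
  infinite orbit the orders of $\partial\psi$ form a telescoping sum.
  By \eqref{E:type}, the coefficient of $d(\det M)$ is therefore
  $m_\lambda$ on the orbit of $\xi_\lambda$ and zero on every other
  infinite orbit.  The points $\xi_\lambda$ lie in distinct orbits and
  are permuted by $\Gamma_L$.  The finite orbits are the closed points
  of $X$, and each is fixed by $\Gamma_L$.

  By \eqref{E:det}, the residue of $m_\lambda$ modulo $n$ is constant
  on each $\Gamma_L$-orbit of points $\xi_\lambda$.  Tensoring $M$ with
  a rank one $t$-motive over $K$ does not change
  $\underline{\End}_K(M)$, and by Theorem~\ref{T:tori} it allows us to
  change the $m_\lambda$ by arbitrary multiples of $n$.  So we may
  assume that $m_\lambda$ itself is constant on each $\Gamma_L$-orbit.
  Then \eqref{E:det} gives $d(N_\gamma) = 0$, and Lemma~\ref{L:rk1}
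  provides the required isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{T:arith}}

Choose a finite separable extension $K/E$ which splits the kernel.  As
in Section~\ref{SS:proofs}, $G_K \to H_K$ is a fiber product of
pull-backs of surjections $\GL_n \to \PGL_n$.  So it is enough to lift
a homomorphism $\rho : (\cG_L)_K \to \PGL_n$.  The action by
conjugation on $\Mat_n(K)$ defines a $K$-algebra $\cA$ in $\cT_L$.
Take $M$ as in Proposition~\ref{P:inv}.  By Lemma~\ref{L:insep} it
belongs to $\cT_{L_s}$.  We regard it as a module over $L_s(t)$, and
the action of $\cA$ and the isomorphisms $\gamma M \simeq M$ are then
defined over $L_s(t)$ as well.

Consider the bijections of $M$ which commute with $\tau$ and $\cA$ and
are semilinear with respect to some element of $\Gamma_L$.  The linear
ones are the elements of $K^{\times}$, so these bijections form a
central extension of $\Gamma_L$ by $K^{\times}$.  The module $M$, with
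its action, is defined over a finite Galois extension of $L$, and so
are finitely many isomorphisms between $M$ and its conjugates.  The
extension is therefore given by a continuous class in
$H^2(\Gamma_L,K^{\times})$, with trivial action on the coefficients.

Tate's theorem (\cite{Ser77}, Thm.~4) states that
$H^2(\Gamma_L,\mathbb{Q}/\ZZ) = 0$ for a global field $L$.  The
multiplicative group of an algebraic closure of $K$ is the sum of a
uniquely divisible group and the prime-to-$p$ part of
$\mathbb{Q}/\ZZ$.  Hence our class vanishes in
$H^2(\Gamma_L,E'^{\times})$ for some finite extension $E'/K$.

It follows that $M \otimes_K E'$, which is a direct sum of copies of
$M$, carries a continuous semilinear action of $\Gamma_L$ commuting
with $\tau$ and with $\cA \otimes_K E'$.  The sum of the finitely many
conjugates of a model is a $\Gamma_L$-stable model.  By Galois descent
we obtain an object $M' \in \cT_L$ with an action of
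$\cA \otimes_K E'$.  Its Betti realization is the standard module
$E'^{\,n}$ over $\Mat_n(E')$.  The action of $\cG_L$ on $\omega(M')$
is thus a homomorphism $(\cG_L)_{E'} \to \GL_n$ which induces
$\rho_{E'}$ by conjugation.  This is the required lift. \qed

\section{Examples} \label{S:ex}

\subsection{Orthogonal $t$-Motives of Rank Four}

Let $M$ be as in Corollary~\ref{C:KS}, with $n = 4$ and a split
quadratic form.  We may take $V = \Mat_2(Q)$ with the determinant
form.  Then $\GSpin(V)$ consists of the pairs
$(g_1,g_2) \in \GL_2 \times \GL_2$ with equal determinants, acting by
$x \mapsto g_1 x g_2^{-1}$.  The Hodge cocharacter has a lift with
weights $(1,0)$ in both factors.  As in Section~\ref{SS:KS}, the two
standard representations give pure $t$-motives $N_1$, $N_2$ of rank
$2$ and dimension $1$.  Thus
\[
  M \simeq N_1 \otimes N_2^{\vee}
\]
for the $t$-motives $N_1$, $N_2$ of two Drinfeld modules of rank $2$
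over $\ok$.  On the other hand, the Hodge cocharacter does not lift to
$\SL_2 \times \SL_2$, and so neither does the action of $\cG$.

\subsection{A Pure Homomorphism with No Pure Lift}

Let $K/Q$ be a separable quadratic extension in which $\infty$ splits,
and consider the norm $R_K \to \Gm$, whose kernel is a non-split
torus.  The Carlitz motive gives a pure homomorphism $\cG \to \Gm$
with Hodge cocharacter $1$.  By Theorem~\ref{T:tori}, its lifts
correspond to the cocharacters $(a,1-a)$, $a \in \ZZ$.  Here
$\Gamma_\infty$ is trivial, and none of these cocharacters is fixed by
$\Gal(K/Q)$.  By Proposition~\ref{P:puretori} no lift is pure.  So the
splitting hypothesis in Corollary~\ref{C:pure}(a) is needed.

\subsection{An Inseparable Field of Coefficients}

Let $p = 2$ and $L = k$.  Choose a separable quadratic extension of
$k$, and send the non-trivial element of its Galois group to the class
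in $\PGL_2(Q)$ of
\[
  g := \begin{pmatrix} 0 & t \\ 1 & 0 \end{pmatrix}.
\]
By Galois descent this defines an algebra $\cA$ in $\cT_k$ which
becomes trivial over $\ok$, and hence a homomorphism
$\rho : \cG_k \to \PGL_2$.

Suppose that $\rho$ lifts to $\GL_2$ over a finite separable extension
$K/Q$, and let $M$ be the resulting $t$-motive.  Over $\ok$ we have
$M \simeq N \oplus N$, with $N$ of rank one over $F \otimes K$.  Since
$\det M$ is defined over $k$ and $\Gamma_k$ permutes the points
$\xi_\lambda$ transitively, the Hodge cocharacter of $N$ is a multiple
of $\sum [\lambda]$.  After tensoring with a power of the Carlitz
motive, we may therefore assume that $N$ is trivial.  Then $\Gamma_k$
acts with finite image on the $\tau$-invariants $K^2$ of $M_F$, and
some multiple $cg$, $c \in K^{\times}$, has finite order.  Hence
$c^2 t$ is a root of unity, so that $t$ is a square in $K$.  This
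contradicts separability.  Thus in Theorem~\ref{T:arith} the
coefficients must in general be enlarged, and $E'/E$ cannot always be
chosen separable.

\begin{thebibliography}{99}

\bibitem{And86} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J.
  \textbf{53} (1986), 457--502.

\bibitem{ABP04} G.~W. Anderson, W.~D. Brownawell, and M.~A.
  Papanikolas, \emph{Determination of the algebraic relations among
  special $\Gamma$-values in positive characteristic}, Ann. of Math.
  \textbf{160} (2004), 237--313.

\bibitem{BS68} A.~Borel and T.~A. Springer, \emph{Rationality
  properties of linear algebraic groups II}, T\^ohoku Math. J.
  \textbf{20} (1968), 443--497.

\bibitem{BCPW} W.~D. Brownawell, C.-Y. Chang, M.~A. Papanikolas, and
  F.-T. Wei, \emph{Function field analogue of Shimura's conjecture on
  period symbols}, arXiv:2203.09131.

\bibitem{BP02} W.~D. Brownawell and M.~A. Papanikolas, \emph{Linear
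  independence of Gamma values in positive characteristic}, J. Reine
  Angew. Math. \textbf{549} (2002), 91--148.

\bibitem{Del72} P.~Deligne, \emph{La conjecture de Weil pour les
  surfaces K3}, Invent. Math. \textbf{15} (1972), 206--226.

\bibitem{DM82} P.~Deligne and J.~S. Milne, \emph{Tannakian
  categories}, in: Hodge Cycles, Motives, and Shimura Varieties,
  Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem{FvdP04} J.~Fresnel and M.~van der Put, \emph{Rigid Analytic
  Geometry and Its Applications}, Birkh\"auser, 2004.

\bibitem{HJ20} U.~Hartl and A.-K. Juschka, \emph{Pink's theory of
  Hodge structures and the Hodge conjecture over function fields}, in:
  $t$-Motives: Hodge Structures, Transcendence and Other Motivic
  Aspects, Eur. Math. Soc., 2020, 31--182.

\bibitem{Lau96} G.~Laumon, \emph{Cohomology of Drinfeld Modular
  Varieties, Part I}, Cambridge Univ. Press, 1996.

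\bibitem{MS82} J.~S. Milne and K.-y. Shih, \emph{Conjugates of Shimura
  varieties}, in: Hodge Cycles, Motives, and Shimura Varieties,
  Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem{Noot} R.~Noot, \emph{Lifting systems of Galois
  representations associated to abelian varieties},
  arXiv:math/0407360.

\bibitem{Pap08} M.~A. Papanikolas, \emph{Tannakian duality for
  Anderson-Drinfeld motives and algebraic independence of Carlitz
  logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

\bibitem{Pat19} S.~Patrikis, \emph{Variations on a theorem of Tate},
  Mem. Amer. Math. Soc. \textbf{258} (2019); arXiv:1207.6724.

\bibitem{PatI} S.~Patrikis, \emph{Generalized Kuga-Satake theory and
  rigid local systems, I: the middle convolution}, arXiv:1407.1942.

\bibitem{PatII} S.~Patrikis, \emph{Generalized Kuga-Satake theory and
  rigid local systems, II: rigid Hecke eigensheaves}, arXiv:1407.1941.

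\bibitem{Ser77} J.-P. Serre, \emph{Modular forms of weight one and
  Galois representations}, in: Algebraic Number Fields (Durham, 1975),
  Academic Press, 1977, 193--268.

\bibitem{Ser94} J.-P. Serre, \emph{Propri\'et\'es conjecturales des
  groupes de Galois motiviques et des repr\'esentations
  $\ell$-adiques}, in: Motives, Proc. Sympos. Pure Math. \textbf{55},
  Part~1, Amer. Math. Soc., 1994, 377--400.

\bibitem{Sin97} S.~K. Sinha, \emph{Periods of $t$-motives and
  transcendence}, Duke Math. J. \textbf{88} (1997), 465--535.

\bibitem{Win95} J.-P. Wintenberger, \emph{Rel\`evement selon une
  isog\'enie de syst\`emes de repr\'esentations $\ell$-adiques
  associ\'es aux motifs}, Invent. Math. \textbf{120} (1995), 215--240.

\end{thebibliography}

\end{document}
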